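# Posterior Existence in Generalized Linear Mixed Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study generalized linear mixed models (GLMMs) with a flat prior on the fixed effects and a possibly improper prior on the covariance of the random effects. Sufficient conditions and necessary conditions for posterior existence have been available since the 1990s, but they do not meet. Using a latent Gaussian representation, we determine the marginal likelihood up to constant factors, uniformly over all covariance matrices. For any number of crossed or nested variance components, this yields a finite list of rank inequalities that is necessary and sufficient for every design and every data set. The result covers Bernoulli, binomial, Poisson, negative binomial and censored responses. We also characterize the existence of posterior moments, and treat heavy-tailed links and correlated random intercepts and slopes. With $r$ variance components, the criterion can be checked by solving $2^r$ linear programs, and the decision problem is coNP-complete when $r$ is unrestricted.

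## 1 Introduction

Mixed models are the standard tool for clustered binary, count and survival data. Their Bayesian analysis often uses a flat prior on the fixed effects and a diffuse prior on the variance components. The resulting posterior need not exist, and the output of a Gibbs sampler may give no sign of this (Hobert and Casella, 1996). One would therefore like to decide existence from the design, the responses and the prior.

Two difficulties arise. First, the marginal likelihood of the variance components has no closed form. Second, many observations, including all Bernoulli outcomes and all zero counts, have a likelihood that is not integrable in the linear predictor. Natarajan and McCulloch (1995) related existence in binary models to the geometry of a polyhedral cone. Further conditions were given by Natarajan and Kass (2000), Sun et al. (2001), Chen et al. (2002) and Michalak and Morris (2016), and Tak and Morris (2017) characterized existence in a beta-binomial model with one dispersion parameter. Wang and Roy (2018) allow rank-deficient designs but exclude separation, so that a single cluster containing only successes falls outside their result. The closest work is Rao and Roy (2023), who give sufficient conditions for binomial and Poisson models with several variance components, and separate necessary conditions. To our knowledge, no condition that is both necessary and sufficient has been found for these models.

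We provide such a condition. For each set $J$ of variance components, delete the observations that can be separated using the fixed effects and the random effects in $J$. Take the rank of the corresponding design on the remaining observations, and subtract the number of fixed effects. Apart from two elementary requirements, the posterior exists exactly when this integer, added to the prior tail indices of the components in $J$, is positive for every nonempty $J$.

The starting point is an idea of Steel and Zens (2024), who study model uncertainty in latent Gaussian regressions. They write a non-Gaussian marginal likelihood as an integral of the explicit marginal likelihood of a latent Gaussian model, and sort the observations by whether their likelihood is integrable in the latent variable. A similar sorting appears in Ghosh et al. (1998) and Sun et al. (2001). We show that a latent Gaussian layer with unit error variance can be attached to a GLMM at the cost of a bounded factor. Integrable observations then fix their latent variable at zero, and the others restrict its sign. Keeping these sign restrictions makes the upper and lower bounds match.

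Section 2 describes the models and Section 3 the priors. The main theorems are stated in Section 4. Section 5 explains how to check the criterion, Section 6 applies it to standard designs, and Section 7 discusses what remains open. The theorems are proved in the supplement.

## 2 Mixed Models with a Latent Gaussian Layer

Let the linear predictor be

$$\eta=X\beta+v,\qquad v\sim\mathcal N(0,V),\tag{1}$$

where $X$ is $n\times p$ and $V$ is positive semidefinite. We allow $p=0$. The observed responses are held fixed, and $L(\eta)$ denotes their likelihood given $\eta$. Usually $L(\eta)=\prod_iP(y_i\mid\eta_i)$. Offsets and known dispersion parameters are absorbed in $L$.

Each observation receives a sign $s_i\in\{-1,0,1\}$. The sign is zero if its likelihood vanishes in both tails, and otherwise points to the tail in which it does not vanish. Define the cone

$$\mathcal C=\{\eta:\ \eta_i=0\text{ if }s_i=0,\quad s_i\eta_i\ge0\text{ if }s_i\ne0\},$$

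and let $\delta(\eta)$ be the Euclidean distance from $\eta$ to $\mathcal C$. Except in Subsection 4.3, we assume that $L$ is measurable and

$$\inf_{\delta(\eta)\le1}L(\eta)>0,\qquad \sup_\eta\,\{1+\delta(\eta)\}^kL(\eta)<\infty\quad\text{for every }k.\tag{2}$$

This holds for any product of the likelihoods in Table 1. It also holds for multinomial logit responses, if the contrasts between the observed category and each other category are entered as separate coordinates of $\eta$, all with sign $+1$.

| Response | $s_i=-1$ | $s_i=0$ | $s_i=+1$ |
|---|---|---|---|
| Bernoulli (logit, probit, cloglog) | $y_i=0$ | never | $y_i=1$ |
| Binomial, $N_i$ trials (same links) | $y_i=0$ | $0<y_i<N_i$ | $y_i=N_i$ |
| Poisson or negative binomial (log link) | $y_i=0$ | $y_i>0$ | never |
| Exponential with rate $e^{\eta_i}$ | right-censored | observed | left-censored |
| Tobit with mean $\eta_i$ | censored below | observed | censored above |

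*Table 1: Examples of likelihoods satisfying (2), with their signs.*

### 2.1 Variance components

Our main case is

$$v=\sum_{j=1}^rZ_ju_j,\qquad u_j\sim\mathcal N(0,\sigma_j^2I_{q_j})\ \text{independently},\tag{3}$$

where the $Z_j$ are arbitrary $n\times q_j$ matrices. Known correlation structures, as in spatial, spline or pedigree models, can be absorbed in $Z_j$. For $J\subseteq\{1,\dots,r\}$, let $Z_J$ collect the blocks $Z_j$ with $j\in J$, and put $q(J)=\sum_{j\in J}q_j$.

### 2.2 Separation and degrees of freedom

Following Albert and Anderson (1984), we say that the data *overlap* if $X\beta\in\mathcal C$ only for $\beta=0$. This implies that $X$ has full column rank.

Observation $i$ is *separated by $J$* if some $\eta\in\mathcal C$ in the column space of $(X:Z_J)$ has $\eta_i\ne0$. Let $\mathcal U(J)$ be the set of observations that are not separated by $J$. It contains every $i$ with $s_i=0$. The *degrees of freedom* of $J$ are

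$$e(J)=\operatorname{rank}\,(X:Z_J)_{\mathcal U(J)}-p,\tag{4}$$

where the subscript selects rows and an empty matrix has rank zero. This integer can be negative. It can also decrease when $J$ grows, because a larger design separates more observations.

There is an equivalent description in terms of the cone

$$\mathcal K_J=\Big\{(\beta,u):\ X\beta+\sum_jZ_ju_j\in\mathcal C,\quad u_j=0\text{ for }j\notin J\Big\}.$$

Supplement A1 shows that

$$e(J)=q(J)-\dim\mathcal K_J.\tag{5}$$

In particular, the data overlap exactly when $e(\emptyset)=0$.

## 3 Prior Specification

The prior on $\beta$ is Lebesgue measure, independently of $V$. In model (3), the $\sigma_j$ have independent, possibly improper, densities $\pi_j$. We assume that $\sigma^{\nu_j+1}\pi_j(\sigma)$ is bounded away from zero and infinity on $[1,\infty)$, for some real *tail index* $\nu_j$. Write $\nu(J)=\sum_{j\in J}\nu_j$.

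The family used in most of the literature is

$$p(\sigma_j^2)\propto(\sigma_j^2)^{-a_j-1}\exp(-b_j/\sigma_j^2),\qquad a_j\in\mathbb R,\ b_j\ge0.\tag{6}$$

It has $\nu_j=2a_j$. Its mass near zero is finite exactly when $b_j>0$, or $b_j=0$ and $a_j<0$. The uniform prior on $\sigma_j$ has $\nu_j=-1$, and the half-Cauchy prior (Gelman, 2006) has $\nu_j=1$.

A fixed effect with a Student-$t$ prior is covered by treating it as a variance component with $q_j=1$. Fixed effects with a proper Gaussian prior do not affect existence and can be left out (Supplement A1). The same is true of components whose prior is proper with all moments finite (Supplement A4).

## 4 Posterior Results

The marginal likelihood of the covariance matrix is

$$m(V)=\int\mathbb E\,L(X\beta+v)\,d\beta ,$$

and the posterior exists when $m$ is integrable under the prior. We write $f\lesssim g$ if $f\le cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants may depend on the data, the designs, $L$ and the prior, but never on $V$ or its parameters.

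### 4.1 The marginal likelihood

Put $W=I_n+V$ and consider the latent Gaussian model $z\sim\mathcal N(X\beta,W)$. If $X$ has full column rank, integrating out $\beta$ gives

$$p(z\mid V)=(2\pi)^{-(n-p)/2}|W|^{-1/2}|X'W^{-1}X|^{-1/2}\exp(-z'Mz/2),\tag{7}$$

where $M=W^{-1}-W^{-1}X(X'W^{-1}X)^{-1}X'W^{-1}$. Let $Q$ be the matrix with entries $s_is_kM_{ik}$, indexed by the observations with nonzero sign. Empty determinants equal one.

**Theorem 1:** *Assume (1) and (2). If the data do not overlap, then $m(V)=\infty$ for every $V$. If they overlap, the equations $x_i(Qx)_i=1$ have a unique positive solution $x$, and*

$$m(V)\asymp\Big\{|W|\;|X'W^{-1}X|\;\big|Q+\operatorname{diag}(x_i^{-2})\big|\Big\}^{-1/2}\tag{8}$$

*uniformly over all positive semidefinite $V$. Hence, under any prior on $V$, the posterior exists if and only if the data overlap and the right-hand side of (8) is integrable.*

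**Proof:** Given in Supplement A2.

Thus existence depends on the responses only through their signs, and is the same for all links satisfying (2). The first two factors in (8) come from the Gaussian model. The third is the whole correction for non-integrable observations.

Under overlap, $m$ is bounded away from zero and infinity on bounded sets of $V$ (Supplement A1). A prior with infinite mass on such a set therefore never gives a posterior. This includes $d\sigma^2/\sigma^2$, even when a $g$-prior ties regression coefficients to $\sigma^2$. Here our conclusion differs from Theorem 1 of Steel and Zens (2024), whose proof treats the latent marginal density as bounded although it diverges near constant vectors. We use their representation, but none of their theorems.

### 4.2 Posterior existence

For variance components, the marginal likelihood is comparable to a monomial once the components are ordered.

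**Theorem 2:** *Assume (1)–(3) and overlap. Put $\tau_j=\max(1,\sigma_j)$, label the components so that $\tau_1\ge\dots\ge\tau_r$, and set $\tau_{r+1}=1$. Then*

$$m(V)\asymp\prod_{k=1}^r\Big(\frac{\tau_k}{\tau_{k+1}}\Big)^{-e(\{1,\dots,k\})}.\tag{9}$$

**Proof:** Given in Supplement A3.

Theorem 2 applies to any joint prior on the variance components. For the priors of Section 3 it gives our main result.

**Theorem 3:** *Assume (1)–(3) and the priors of Section 3. The posterior exists if and only if*

1. *the data overlap;*
2. *$\int_0^1\pi_j(\sigma)\,d\sigma<\infty$ for every $j$;*
3. *$e(J)+\nu(J)>0$ for every nonempty $J\subseteq\{1,\dots,r\}$.*

*Suppose that it exists, and let $\alpha>0$ and $\psi\in\mathbb R^p$. Then $\mathbb E(\sigma_j^\alpha\mid y)<\infty$ if and only if $e(J)+\nu(J)>\alpha$ for every $J$ containing $j$. Also, $\mathbb E(|\psi'\beta|^\alpha\mid y)<\infty$ if and only if $e(J)+\nu(J)>\alpha$ for every $J$ such that $\psi'\beta$ is not identically zero on $\mathcal K_J$.*

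**Proof:** Given in Supplement A4.

By (4) and (5), $-p\le e(J)\le q(J)$. Under (6) and the first two conditions, it is therefore sufficient that $a_j>p/2$ for all $j$, and necessary that $a_j>-q_j/2$ for all $j$. Conditions of this kind appear in Rao and Roy (2023). Common diffuse priors lie between the two bounds, where the answer depends on the data. Theorem 3 decides all of these cases.

### 4.3 Heavy-tailed links

Cauchit and Student-$t$ links violate (2), since an observation can be badly misclassified at a polynomial cost. Such links are usually handled through moment assumptions (Chen and Shao, 2001). For a set $I$ of observations, let $e_{-I}(J)$ be (4) computed from the data without these observations, keeping $p$ unchanged.

**Theorem 4:** *Assume (1), (3) and the priors of Section 3, allowing $r=0$. Let the responses be conditionally independent Bernoulli variables with $P(y_i=1\mid\eta_i)=G(\eta_i)$, where $G$ is a distribution function with $G(-t)\asymp1-G(t)\asymp(1+t)^{-\omega}$ for $t\ge0$ and some $\omega>0$. Put $s_i=2y_i-1$. The posterior exists if and only if conditions 1 and 2 of Theorem 3 hold and*

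$$e_{-I}(J)+\nu(J)+\omega|I|>0\qquad\text{whenever $I$ and $J$ are not both empty.}$$

**Proof:** Given in Supplement A5.

### 4.4 Correlated intercepts and slopes

Now let groups $g=1,\dots,N$ have predictors $\eta_g=Z_gb_g$, where each $Z_g$ has two columns and

$$b_g\sim\mathcal N(B'w_g,\Sigma)\ \text{independently},\qquad p(B,\Sigma)\propto|\Sigma|^{-(\nu+3)/2}e^{-\operatorname{tr}(S\Sigma^{-1})/2}.\tag{10}$$

Here $w_g\in\mathbb R^l$ holds group-level covariates, $B$ is $l\times2$, $\nu\in\mathbb R$, and $S$ is positive definite or zero.

Let $\mathcal B_g\subseteq\mathbb R^2$ be the cone of vectors $b$ for which $Z_gb$ obeys the restrictions that $\mathcal C$ places on group $g$. Call the group *regular* if $\mathcal B_g=\{0\}$. For each line through the origin, count the cones $\mathcal B_g$ that it meets outside the origin. Let $k_0$ be the largest count, and $k_1$ the largest count attained by infinitely many lines.

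**Theorem 5:** *Assume (2) and (10), and that the vectors $w_g$ of the regular groups span $\mathbb R^l$. The posterior exists if and only if either $S$ is positive definite or $\nu<-1$, and in addition*

$$N-l+\nu>\max\Big\{k_0,\ k_1+1,\ \frac12\sum_g\dim\mathcal B_g\Big\}.\tag{11}$$

**Proof:** Given in Supplement A6.

The spanning assumption is empty when $l=0$. This case covers models in which all fixed effects have proper Gaussian priors.

## 5 Computational Considerations

The set $\mathcal U(J)$ can be found by the type of linear program used to detect separation in ordinary regression (Geyer, 2009).

**Algorithm 1: Checking the conditions of Theorem 3**

1. Verify that each $\pi_j$ has finite mass on $(0,1]$.
2. For each $J$, maximize $\sum_{i:s_i\ne0}t_i$ over $t$ and over $\eta\in\mathcal C$ in the column space of $(X:Z_J)$, subject to $0\le t_i\le\min(1,s_i\eta_i)$.
3. Delete the rows with $t_i=1$ and compute $e(J)$ from (4).
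4. Verify that $e(\emptyset)=0$ and that $e(J)+\nu(J)>0$ for all $J\ne\emptyset$.

The optimal $t$ is the indicator of the separated observations, since separating vectors can be added and rescaled. The cost is $2^r$ times a polynomial in the size of the data, which is small for the usual values of $r$. A procedure that is also polynomial in $r$ is impossible unless $\mathrm P=\mathrm{NP}$.

**Theorem 6:** *Given the signs, rational designs and rational tail indices, and priors with finite mass near zero, deciding posterior existence in Theorem 3 is coNP-complete. It remains so for logistic regression in which the intercept is the only fixed effect, each $Z_j$ is one binary column, and all variances have the same proper inverse gamma prior.*

**Proof:** Given in Supplement A7.

## 6 Applications to Standard Designs

In the first two examples, $X$ is a column of ones and conditions 1 and 2 of Theorem 3 are assumed. A level of a factor is *mixed* unless all its observations have the same nonzero sign. Let $h_j$ be the number of mixed levels of factor $j$. That factor separates exactly the observations in its other levels, so $e(\{j\})=h_j-1$.

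### 6.1 Nested factors

Order the factors from coarsest to finest. The column space of $(X:Z_J)$ is that of the finest factor in $J$, so $e(J)=h_{\max J}-1$. The posterior exists if and only if

$$h_j-1+\nu_j+\sum_{i<j}\min(\nu_i,0)>0,\qquad j=1,\dots,r.$$

With uniform priors on the standard deviations, factor $j$ needs at least $j+2$ mixed levels.

### 6.2 Two crossed factors

Suppose that $N_1$ persons respond to some of $N_2$ items, with $\eta_{ab}=\beta+u_{1a}+u_{2b}$. For each observation, draw an arc from person $a$ to item $b$ if its sign is nonnegative, and from $b$ to $a$ if its sign is nonpositive. Let $N_{\rm sc}$ be the number of strongly connected components of this graph.

Write $\eta_{ab}=x_a-x_b$ with $x_a=\beta+u_{1a}$ and $x_b=-u_{2b}$. Then $\eta\in\mathcal C$ says that $x$ does not increase along arcs. This forces equality within components, while a topological ordering makes all other inequalities strict. The unseparated rows therefore have rank $N_1+N_2-N_{\rm sc}$. The posterior exists if and only if

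$$h_1+\nu_1>1,\qquad h_2+\nu_2>1,\qquad N_1+N_2-N_{\rm sc}+\nu_1+\nu_2>1.$$

For example, take $N_1=N_2=N\ge2$ and binary responses $y_{ab}=1$ exactly when $a\ge b$. Then $h_1=h_2=N-1$ and the graph is acyclic, so $e(\{1,2\})=-1$. With $a_j=b_j=0.001$ in (6), there is no posterior for any $N$, although either factor alone would give one. With half-Cauchy priors the posterior exists. Changing the single response $y_{N1}$ to zero makes the graph strongly connected and raises $e(\{1,2\})$ to $2N-2$.

### 6.3 Binary growth curves

Let all subjects be observed at the same times $t_1<\dots<t_T$, with $T\ge3$ and a random intercept and slope. Use flat priors on their mean and on $\Sigma$, so that $l=1$, $S=0$ and $\nu=-3$. A subject is regular exactly when the response changes at least twice. Suppose that there are $N_0\ge1$ such subjects.

Every other subject has a two-dimensional cone and belongs to one of $T$ types: no change, or one change in a given gap between visits. The corresponding sets of lines are arcs that meet only at their endpoints. Thus $k_0\le N-N_0$, and $k_1$ is the size of the largest type. By (11), the posterior exists exactly for $N_0\ge5$ if at least two types occur, and exactly for $N_0\ge6$ otherwise.

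## 7 Concluding Remarks

For GLMMs with variance components, Theorem 3 settles posterior existence without assumptions on rank, balance or separation. Theorem 1 removes the integral over the random effects for every other covariance structure.

We have not reduced the remaining integral to a finite criterion for general unstructured covariance matrices. Theorem 5 does so only for the two-level bivariate model under its spanning assumption. An example in Supplement A6 has a non-integer threshold for $\nu$, which suggests that a general criterion will involve more than ranks. Unknown dispersion parameters inside $L$ are also not treated.

# Supplementary Material

## A1 Preliminary results

**Reduction to a volume.** To handle moments as well, fix $\alpha\ge0$ and $\psi\in\mathbb R^p$, and put

$$w(\beta)=(1+|\psi'\beta|)^\alpha,\qquad m_w(V)=\int w(\beta)\,\mathbb E\,L(X\beta+v)\,d\beta .$$

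Write $v=A\xi$, where $A$ is $n\times q$ and $\xi\sim\mathcal N(0,I_q)$, and define

$$h_A(\beta,\xi)=\max\{\delta(X\beta+A\xi),\|\xi\|\}.$$

We claim that, uniformly in $A$ and allowing both sides to be infinite,

$$m_w(AA')\asymp\int_{h_A\le1}w(\beta)\,d\beta\,d\xi.\tag{A1}$$

The function $h_A$ is positively homogeneous, and $w(t\beta)\le t^\alpha w(\beta)$ for $t\ge1$. With $d=p+q+\alpha$, a change of scale gives

$$\int_{h_A\le t}w\le t^d\int_{h_A\le1}w,\qquad t\ge1.\tag{A2}$$

Let $f(\beta,\xi)$ be $L(X\beta+A\xi)$ times the density of $\xi$. By (2),

$$1\{h_A\le1\}\lesssim f\lesssim(1+h_A)^{-d-1},$$

with constants free of $A$. The left inequality gives the lower bound in (A1). By the right inequality and (A2), the shell $2^{k-1}<h_A\le2^k$ contributes at most a constant times $2^{-k}\int_{h_A\le1}w$ to $\int fw$. Summing over $k\ge1$ and adding the set $\{h_A\le1\}$ proves (A1).

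We record two consequences.

**(a)** Two likelihoods that satisfy (2) with the same cone have comparable marginal likelihoods.

**(b)** By (A2), $h_A$ may be replaced in (A1) by any uniformly comparable function. Since $\delta$ is 1-Lipschitz, $h_A\le(1+\|A-\tilde A\|)h_{\tilde A}$. Hence a bounded change in $A$ changes $m_w$ by a bounded factor.

By (b), $m(V)\asymp m(0)$ on bounded sets of $V$. Also, fixed effects with a proper Gaussian prior can be dropped. Centred ones contribute a fixed block of columns to $A$. A nonzero prior mean shifts the density of the corresponding coordinates of $\xi$ by a fixed vector, which preserves both bounds on $f$.

**Proof of (5).** Let $\mathcal H_J$ be the linear space of $(\beta,u)$ with $u_j=0$ for $j\notin J$ and $\eta_i=0$ for $i\in\mathcal U(J)$, where $\eta=X\beta+\sum_jZ_ju_j$. By definition, $\mathcal K_J\subseteq\mathcal H_J$. Adding one separating vector for each separated observation gives a point of $\mathcal K_J$ with $s_i\eta_i>0$ for all $i\notin\mathcal U(J)$. A neighbourhood of this point in $\mathcal H_J$ lies in $\mathcal K_J$. Thus $\mathcal K_J$ spans $\mathcal H_J$, whose dimension is $p+q(J)-\operatorname{rank}(X:Z_J)_{\mathcal U(J)}=q(J)-e(J)$.

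**Hoffman's bound.** We use the following result of Hoffman (1952). For every matrix $F$ there is a constant $c$ such that, for all $x$,

$$\operatorname{dist}(x,\{x':Fx'\le0\})\le c\,\|(Fx)_+\|.\tag{A3}$$

Equality constraints are included by writing them as two inequalities.

## A2 Proof of Theorem 1

Suppose that $X\beta_0\in\mathcal C$ with $\beta_0\ne0$. Since $\mathcal C$ is a convex cone, $\delta(\eta+tX\beta_0)\le\delta(\eta)$ for $t\ge0$. The set $\{h_A\le1\}$ then contains a ball and all its translates along a ray. By (A1), $m(V)=\infty$.

Now assume overlap. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The likelihood

$$L_0(\eta)=\prod_{s_i=0}\phi(\eta_i)\prod_{s_i\ne0}\Phi(s_i\eta_i)=\int_{\mathcal C}\mathcal N(z\mid\eta,I_n)\,dz$$

satisfies (2). Here $dz$ is Lebesgue measure on the $k$ coordinates with nonzero sign, and the other coordinates are zero. By (a), Tonelli's theorem and (7),

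$$m(V)\asymp\int_{\mathcal C}p(z\mid V)\,dz\asymp|W|^{-1/2}|X'W^{-1}X|^{-1/2}\int_{[0,\infty)^k}e^{-t'Qt/2}\,dt.\tag{A4}$$

This proves the result if $k=0$. For $k\ge1$, we estimate the last integral using the diagonal scaling of Marshall and Olkin (1968) and the ellipsoids associated with an analytic centre (Sonnevend, 1986). The details are as follows.

The matrix $M$ is positive semidefinite, with null space equal to the column space of $X$. Overlap therefore gives $t'Qt>0$ for all nonzero $t\ge0$. It follows that $t'Qt/2-\sum_i\log t_i$ is strictly convex on $(0,\infty)^k$ and tends to infinity at the boundary and at infinity. Its unique critical point is the required vector $x$.

Let $D=\operatorname{diag}(x_i)$ and $R=DQD$, so that $R\iota=\iota$ for the vector of ones $\iota$. The last integral in (A4) equals

$$|D|\int_{[0,\infty)^k}e^{-t'Rt/2}\,dt .$$

For $t\ge0$, the Cauchy–Schwarz inequality gives

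$$\|t\|^2\le(\iota't)^2=(\iota'Rt)^2\le k\,t'Rt.$$

Hence $t'Rt\ge t'(R+I_k)t/(k+1)$ on the orthant, and

$$\int_{[0,\infty)^k}e^{-t'Rt/2}\,dt\le\{2\pi(k+1)\}^{k/2}|R+I_k|^{-1/2}.$$

Conversely, the ellipsoid $\{\iota+t:\ t'(R+I_k)t\le1\}$ lies in the orthant. The quadratic form defined by $R$ is at most $(\sqrt k+1)^2$ on it, and its volume is $|R+I_k|^{-1/2}$ times that of the unit ball. This gives the matching lower bound, with a constant depending only on $k$. Finally, $|D|\,|R+I_k|^{-1/2}=|Q+D^{-2}|^{-1/2}$, which proves (8). ∎

## A3 Proof of Theorem 2

Let $\chi(J)=1$ if $\psi'\beta$ is not identically zero on $\mathcal K_J$, and $\chi(J)=0$ otherwise. With $J_k=\{1,\dots,k\}$, we prove the stronger statement

$$m_w(V)\asymp\prod_{k=1}^r(\tau_k/\tau_{k+1})^{\alpha\chi(J_k)-e(J_k)}.\tag{A5}$$

There are finitely many orderings of the components, so constants may depend on the ordering.

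Put $Z=(Z_1:\dots:Z_r)$ and $q=\sum_jq_j$. Apply (A1) with $A=(\sigma_1Z_1:\dots:\sigma_rZ_r)$. By (b), we may replace each $\sigma_j$ by $\tau_j$, and $\|\xi\|$ by $\max_j\|\xi_j\|$. The substitution $u_j=\tau_j\xi_j$ gives

$$m_w(V)\asymp\prod_j\tau_j^{-q_j}\int_Pw,\qquad P=\{(\beta,u):\ \delta(X\beta+Zu)\le1,\ \|u_j\|\le\tau_j\text{ for all }j\}.\tag{A6}$$

Write $\mathcal K_k=\mathcal K_{J_k}$ for $0\le k\le r$ and $\mathcal K_{r+1}=\mathbb R^{p+q}$. These cones increase with $k$, and $\mathcal K_0=\{0\}$ by overlap. Let $\mathcal H_k$ be the span of $\mathcal K_k$ and $d_k$ its dimension. Let $k^*$ be the first $k\le r$ with $\chi(J_k)=1$, or $r+1$ if there is none. We show that

$$\int_Pw\asymp\tau_{k^*}^\alpha\prod_{k=1}^{r+1}\tau_k^{d_k-d_{k-1}}.\tag{A7}$$

*Upper bound.* For $x=(\beta,u)\in P$ and $1\le k\le r+1$, (A3) gives

$$\operatorname{dist}(x,\mathcal H_{k-1})\le\operatorname{dist}(x,\mathcal K_{k-1})\lesssim\delta(X\beta+Zu)+\sum_{j\ge k}\|u_j\|\lesssim\tau_k.$$

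The projection of $x$ on $\mathcal H_k\cap\mathcal H_{k-1}^\perp$ thus has length $\lesssim\tau_k$. These spaces form an orthogonal decomposition of $\mathbb R^{p+q}$, so $\operatorname{vol}(P)\lesssim\prod_k\tau_k^{d_k-d_{k-1}}$. The function $\psi'\beta$ vanishes on $\mathcal H_{k^*-1}$, so $w\lesssim\tau_{k^*}^\alpha$ on $P$.

*Lower bound.* Choose a basis $f_1,\dots,f_{p+q}$ of unit vectors whose first $d_k$ members lie in $\mathcal K_k$, for each $k$. This is possible because the cones are nested and span the spaces $\mathcal H_k$. Let $k(i)$ be the least $k$ with $i\le d_k$, and consider the parallelepiped

$$x=\sum_it_i\,\tau_{k(i)}f_i,\qquad0\le t_i\le\varepsilon.$$

Only terms with $k(i)\ge j$ contribute to $u_j$, so $\|u_j\|\le(p+q)\varepsilon\tau_j$. The terms with $k(i)\le r$ sum to a point of $\mathcal K_r$, and the others have $\tau_{k(i)}=1$. Therefore $\delta(X\beta+Zu)\le(p+q)\varepsilon\|(X:Z)\|$. For a small fixed $\varepsilon$, the parallelepiped lies in $P$. Its volume is a constant times $\prod_k\tau_k^{d_k-d_{k-1}}$.

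If $k^*=r+1$, the bound $w\ge1$ finishes the argument. Otherwise, $\psi'\beta$ is nonzero at some $f_i$ with $k(i)=k^*$. As a function of $t_i$, it is then affine with slope of order $\tau_{k^*}$. Whatever the other coordinates, $w\gtrsim\tau_{k^*}^\alpha$ on at least half of $[0,\varepsilon]$. This proves (A7).

Summation by parts in (A6) and (A7) shows that the exponent of $\tau_k/\tau_{k+1}$ is $\alpha\chi(J_k)+d_k-q(J_k)$. By (5), this is (A5). ∎

## A4 Proof of Theorem 3

Overlap is necessary by Theorem 1, so assume it. Put $t_j=\log\tau_j$, and let $F(t)$ be the right-hand side of (9). The function $\log F$ is continuous and linear on each of finitely many cones, so it is Lipschitz on $[0,\infty)^r$.

The prior of $t_j$ has an atom of mass $\int_0^1\pi_j$ at zero, and a density comparable to $e^{-\nu_jt_j}$ on $(0,\infty)$. An infinite atom makes the prior integral of $F$ infinite, so condition 2 is necessary. Finite atoms can be removed one at a time without affecting convergence, because the value of $F$ at $t_j=0$ is comparable to its average over $0\le t_j\le1$. It remains to decide whether

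$$\int_{[0,\infty)^r}F(t)\exp\Big(-\sum_j\nu_jt_j\Big)dt<\infty.$$

We split the domain by the order of the coordinates, as in the power-counting arguments of Weinberg (1960) and Hepp (1966). On $t_1\ge\dots\ge t_r\ge t_{r+1}=0$, use the gaps $g_k=t_k-t_{k+1}$ as variables. The Jacobian is one, and $\sum_j\nu_jt_j=\sum_k\nu(J_k)g_k$. This region contributes

$$\prod_{k=1}^r\int_0^\infty\exp\big[-\{e(J_k)+\nu(J_k)\}g\big]\,dg.$$

Every nonempty $J$ is an initial segment of some ordering. All contributions are therefore finite exactly when condition 3 holds.

For the moments of $\sigma_j$, apply this result with $\pi_j(\sigma)$ replaced by $\sigma^\alpha\pi_j(\sigma)$, which lowers $\nu_j$ by $\alpha$. Under a proper posterior, $|\psi'\beta|^\alpha$ is integrable exactly when $w$ is. Repeating the argument with (A5) in place of (9) gives the inequalities $e(J)+\nu(J)>\alpha\chi(J)$. ∎

The Lipschitz property also gives $e^{-ct_j}\le F(t)/F(t)|_{t_j=0}\le e^{ct_j}$ for some $c$. Integrating $\sigma_j$ against a proper prior with all moments finite is thus equivalent, up to constants, to omitting that component.

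## A5 Proof of Theorem 4

Let $\lambda$ have density $\omega\lambda^{-\omega-1}$ on $[1,\infty)$, and let $\xi,\xi'$ be standard normal, all independent. The symmetric distribution function $G_*(t)=\mathbb E\,\Phi(t+\lambda\xi)$ has $G_*(-t)=P(\lambda\xi+\xi'>t)$. For $t\ge1$,

$$\tfrac12P(\xi>1)\,t^{-\omega}\le G_*(-t)\le\mathbb E|\xi|^\omega(2/t)^\omega+\Phi(-t/2).$$

Thus $G\asymp G_*$ and $1-G\asymp1-G_*$ on $\mathbb R$, and we may replace $G$ by $G_*$.

The resulting model is a probit GLMM with $n$ additional variance components. The $i$th has the $i$th unit vector as its design and has tail index $\omega$. Theorem 3 applies to this model.

Consider the original components in $J$ together with the new components indexed by $I$. Each coordinate $\eta_i$ with $i\in I$ can be changed freely without affecting the others. These observations are therefore separated and place no restriction on the remaining ones. The new columns vanish on all rows outside $I$. Hence this set of components has $e_{-I}(J)$ degrees of freedom and total tail index $\nu(J)+\omega|I|$. ∎

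## A6 Proof of Theorem 5

Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $\Sigma$, and let $\theta\in\mathbb R/\pi\mathbb Z$ be the direction of its leading eigenvector. Put

$$\tau_i=(1+\lambda_i)^{1/2},\qquad\rho=\tau_2/\tau_1,\qquad\|b\|_E=\|(I_2+\Sigma)^{-1/2}b\|.$$

The ellipse $E=\{\|b\|_E\le1\}$ contains the unit disc.

*Factorization over groups.* Since $\|(I_2+\Sigma)^{1/2}-\Sigma^{1/2}\|\le1$, (b) allows us to replace $\Sigma$ by $I_2+\Sigma$. By (A3) and boundedness of the maps $Z_g$, we have $\delta(\eta)\asymp\max_g\operatorname{dist}(b_g,\mathcal B_g)$. Hence (A1) gives $m\asymp(\tau_1\tau_2)^{-N}\operatorname{vol}\{h\le1\}$, where

$$h(B,b)=\max_g\max\{\operatorname{dist}(b_g,\mathcal B_g),\ \|b_g-B'w_g\|_E\}.$$

For a regular group, $\|b_g\|_E\le\|b_g\|\le h$, so $\|B'w_g\|_E\le2h$. By the spanning assumption, every row of $B$ has $E$-norm $\lesssim h$, and then so does every $b_g$. Together with the triangle inequality, this shows that $h$ is comparable to the maximum of these $E$-norms and the distances $\operatorname{dist}(b_g,\mathcal B_g)$. Therefore

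$$m\asymp(\tau_1\tau_2)^{l-N}\prod_g\operatorname{area}(T_g),\qquad T_g=\{b\in E:\operatorname{dist}(b,\mathcal B_g)\le1\}.$$

*The areas.* Let $T_g'$ be the Minkowski sum of $E\cap\mathcal B_g$ and the unit disc. Since $E$ contains that disc, $T_g\subseteq2T_g'$ and $T_g'\subseteq2T_g$. By Steiner's formula, the area of $T_g'$ is $\pi$ plus the area and the perimeter of $E\cap\mathcal B_g$.

Let $\mathcal A_g$ be the set of directions of lines that meet $\mathcal B_g\setminus\{0\}$. It is empty, a point, or a closed arc (possibly the whole circle), according as $\dim\mathcal B_g$ is 0, 1 or 2. Put $\gamma_g=\operatorname{dist}(\theta,\mathcal A_g)$, with $\gamma_g=1$ if $\mathcal A_g$ is empty.

The radius of $E$ in direction $\varphi$ is comparable to $\tau_2/\{\rho+\operatorname{dist}(\theta,\varphi)\}$. If $\dim\mathcal B_g\ge1$, the perimeter of $E\cap\mathcal B_g$ is comparable to its largest radius, and so to $\tau_2/(\rho+\gamma_g)$. If $\dim\mathcal B_g=2$, its area is comparable to

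$$\int_{\mathcal A_g}\frac{\tau_2^2\,d\varphi}{\{\rho+\operatorname{dist}(\theta,\varphi)\}^2}\asymp\frac{\tau_2^2}{\rho+\gamma_g}.$$

For the upper bound here, integrate over all directions at distance at least $\gamma_g$ from $\theta$. For the lower bound, integrate over a subarc of fixed length starting at a point of $\mathcal A_g$ nearest to $\theta$.

In all three cases, $\operatorname{area}(T_g)\asymp\tau_2^{\dim\mathcal B_g}/(\rho+\gamma_g)$. With $\Delta=\sum_g\dim\mathcal B_g$, we obtain

$$\int m\,d\theta\asymp(\tau_1\tau_2)^{l-N}\tau_2^\Delta F(\rho),\qquad F(\rho)=\int\prod_g\{\rho+\gamma_g(\theta)\}^{-1}d\theta.\tag{A8}$$

*The angular integral.* The sets $\mathcal A_g$ have finitely many boundary points. Away from them, the integrand is comparable to $\rho^{-j}$, where $j$ counts the sets containing $\theta$. Consider a short interval on one side of a boundary point. Suppose that $n_0$ sets contain the point and $n_1$ of these contain the interval. Its contribution is comparable to

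$$\rho^{-n_1}\int_0^\varepsilon(\rho+t)^{n_1-n_0}dt.$$

This has order $\rho^{-\max(n_1,n_0-1)}$, with an extra factor $\log(2/\rho)$ when $n_0=n_1+1$. Thus, for $\kappa=\max(k_1,k_0-1)$,

$$\rho^{-\kappa}\lesssim F(\rho)\lesssim\rho^{-\kappa}\log(2/\rho).\tag{A9}$$

*The eigenvalue integral.* We have $d\Sigma=(\lambda_1-\lambda_2)\,d\lambda_1d\lambda_2d\theta$ and $\lambda_1-\lambda_2=\tau_1^2(1-\rho^2)$. Put $H=N-l+\nu$. On $\lambda_2\ge1$, the exponential factor in (10) is comparable to one and $\lambda_i\asymp\tau_i^2$. By (A8), this region contributes a quantity comparable to

$$\int_{\sqrt2}^\infty\tau_2^{\Delta-2H}\frac{d\tau_2}{\tau_2}\ \int_0^1\rho^{H-1}(1-\rho^2)F(\rho)\frac{d\rho}\rho.$$

By (A9), this is finite exactly when $2H>\Delta$ and $H>\kappa+1$, which is (11).

It remains to consider $\lambda_2<1$. If $S=0$ and $\nu\ge-1$, the prior has infinite mass on a bounded set, so there is no posterior. Otherwise, the prior density is at most $f(\lambda_1)f(\lambda_2)$, where $f(\lambda)=\lambda^{-(\nu+3)/2}e^{-c/\lambda}$ and $c$ is half the smallest eigenvalue of $S$. This function is integrable near zero. The region $\lambda_1\le2$ then contributes a finite amount. On $\lambda_1>2$, integrating out $\lambda_2$ leaves at most a constant times

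$$\int_{\sqrt3}^\infty\tau_1^{\kappa+1-H}\log(2\tau_1)\frac{d\tau_1}{\tau_1},$$

which is finite under (11). ∎

**An example with a non-integer threshold.** Take $p=0$, all signs zero, and $N\ge1$ independent copies of the pair

$$\eta_1=b_{12}+b_{21},\qquad\eta_2=b_{22},$$

where $b_1,b_2\sim\mathcal N(0,\Sigma)$ independently. Give $\Sigma$ the prior in (10), with $S$ positive definite. By Theorem 1,

$$m\asymp\big(|I_2+\Sigma|+\Sigma_{22}+\Sigma_{22}^2\big)^{-N/2}\asymp(\tau_1\tau_2)^{-N}(1+\rho^{-1}\sin^2\theta)^{-N}.$$

Hence $\int m\,d\theta\asymp(\tau_1\tau_2)^{-N}\rho^{1/2}$. The eigenvalue calculation above, with $l=\Delta=0$ and $\kappa=-1/2$, shows that the posterior exists exactly when $N+\nu>1/2$.

## A7 Proof of Theorem 6

By Theorem 3, non-existence is certified either by $e(\emptyset)<0$ or by a nonempty $J$ with $e(J)+\nu(J)\le0$. Such a certificate is checked with one linear program and one rank computation. The problem is therefore in coNP.

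For hardness, we use the NP-complete set cover problem (Karp, 1972). Given subsets $S_1,\dots,S_r$ of $\{1,\dots,N\}$ and an integer $k\ge1$, it asks whether at most $k$ of them cover $\{1,\dots,N\}$.

Create observations $0,1,\dots,N$, with $y_0=0$ and all other responses equal to one. Let $X$ be a column of ones, so that the data overlap. Let $Z_j$ be the indicator of $S_j$, with a zero in row 0. Use (6) with $a_j=1/(2k)$ and $b_j=1$, so that $\nu(J)=|J|/k$.

If $J$ is a cover, then $\beta=-1/2$ and $u_j=1$ for $j\in J$ separate every observation, and $e(J)=-1$. If $J$ misses an element $i$, rows 0 and $i$ of $(X:Z_J)$ are equal and nonzero, and the two observations have opposite signs. Neither is separated, so $e(J)\ge0$.

Thus a nonempty $J$ satisfies $e(J)+\nu(J)\le0$ exactly when it is a cover of size at most $k$. The posterior exists if and only if there is no such cover. ∎
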